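\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FM}{\mathit{FM}_2}
\newcommand{\PaB}{\mathit{PaB}}
\newcommand{\CG}{\mathsf{CG}}
\newcommand{\TCG}{\mathsf{TCG}}
\newcommand{\Graphs}{\mathsf{Graphs}}
\newcommand{\Ger}{\mathsf{Ger}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\kv}{\mathfrak{kv}}
\newcommand{\tder}{\mathfrak{tder}}
\newcommand{\Ne}{\mathcal{N}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\hotimes}{\mathbin{\hat\otimes}}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Equivalence of formalities: a short proof]{A short proof of the equivalence of formalities of the little discs operad}
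\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of \v Severa and Willwacher that Kontsevich's formality of the little discs operad is homotopic to Tamarkin's formality for the Alekseev--Torossian associator. Both morphisms factor through a weight-graded operad built from gauge transformations. For degree reasons they coincide on a quasi-isomorphic suboperad of it.
\end{abstract}

\maketitle

\section{Introduction}

Let $\FM$ be the operad of compactified configurations of points in the plane. It is a model for the little discs, and its homology is the Gerstenhaber operad $\Ger$ \cite{Co}. Three constructions on $\FM$ concern us. The first is Kontsevich's proof of formality \cite{K2,LV}, in which configuration space integrals give a chain of quasi-isomorphisms through an operad of graphs,
\[
C(\FM)\leftarrow\dots\rightarrow\Graphs\leftarrow\Ger .
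\]
The second is Tamarkin's proof \cite{T}, in which a Drinfeld associator gives a chain
\[
C(\FM)\rightarrow\dots\rightarrow B(U\ft)\leftarrow\Ger .
\]
Here $\ft$ is the operad of Drinfeld--Kohno Lie algebras: $\ft_n$ has generators $t_{ab}=t_{ba}$ for $1\le a\ne b\le n$, with relations $[t_{ab},t_{cd}]=0$ and $[t_{ab}+t_{ac},t_{bc}]=0$ for distinct indices. By $B(U\ft)$ we mean the completed normalized bar complex of its enveloping algebra. The third construction is the connection of Alekseev and Torossian \cite{AT2}, which takes values in derivations of a free Lie algebra. Its parallel transport from $(12)3$ to $1(23)$ is denoted by $\Phi_{AT}$.

\v Severa and Willwacher related these constructions as follows.

\begin{thm}[\cite{SW}]\label{thm:main}
There exists an operad $\CG$ of $L_\infty$-algebras with the following properties.
\begin{enumerate}
\item\label{it:bar} $\Graphs$ is isomorphic to the completed Chevalley--Eilenberg complex $B(\CG)$.
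\item\label{it:hom} $H(\CG)\cong\ft$ as operads of Lie algebras.
\item\label{it:conn} The Alekseev--Torossian connection is the tree part of a flat $\CG$-valued connection on $\FM$. It takes values in $\hat\ft\subset\kv$, and $\Phi_{AT}$ is a Drinfeld associator.
\item\label{it:hmt} Tamarkin's formality morphism for the associator $\Phi_{AT}$ is homotopic to Kontsevich's.
\end{enumerate}
\end{thm}

The hard part is \eqref{it:hmt}. It comes down to comparing two elements of $B(U\ft)$ attached to a flat connection $A$ on a simplex. One is the integral of $[A|\cdots|A]$, and the other is the list of holonomies along consecutive edges. In \cite[Section 7 and Appendix A]{SW} an operadic homotopy between them is constructed. That construction uses a bisimplicial set of connections on $\Delta^p\times\Delta^q\times[0,1]$, a chain map interleaving connection forms with holonomies, fibre integration, and the compatibility of the Alexander--Whitney map with shuffles.

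We show that none of this is needed. Write $A=g^{-1}dg$. Both elements then depend linearly on $g$, if $g$ is viewed in the enveloping algebra of the gauge Lie algebra of the simplex. These enveloping algebras form a free resolution of the trivial $U\ft$-module, and they inherit the weight grading of $\ft$. Now $B(U\ft)$ vanishes in degrees greater than the weight, and its homology lies where degree and weight are equal. This forces the two maps to be \emph{equal} on a quasi-isomorphic suboperad. The homotopy of \cite{SW} exists for other graded Lie algebras as well. We do not recover that generality, which Theorem \ref{thm:main} does not require.

The algebra $\CG$, its truncation, its connection and the reduction to the two maps above are due to \v Severa and Willwacher. For these we follow their route, giving proofs, and we assume no result of \cite{SW}. Truncation along the line ``degree $=$ weight'' is a known way to prove formality; see \cite{GNPR} and \cite[Proposition 2.7]{CH}, and see \cite{P} for weights on the little discs. Describing flat connections on simplices by gauge transformations goes back to Sullivan \cite{Su}; see also \cite{G}. Our contribution is the resolution of Section \ref{sec:compare}, which makes weights available for comparing the two morphisms. We do not use the homotopy theory of Hopf cooperads, by which Fresse \cite{F} relates associators to formality morphisms in general.

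Section \ref{sec:graphs} proves \eqref{it:bar} and \eqref{it:hom}, and Sections \ref{sec:conn} and \ref{sec:trees} prove \eqref{it:conn}. In Section \ref{sec:two} we put the two formality morphisms in a common form, and in Section \ref{sec:compare} we prove \eqref{it:hmt}.

\subsection{Conventions}
We work over $\R$ and in arities $n\ge1$. Simplicial chains $C$ are normalized, and they take operads to operads by the shuffle map. Besides their degree, our algebraic objects have a nonnegative \emph{weight}; the $t_{ab}$ have weight $1$. Completion, indicated by a hat, means the direct product over all weights. It preserves quasi-isomorphisms that respect the weight.

As in \cite{SW}, two chains of quasi-isomorphisms of operads are \emph{homotopic} if they can be joined by homotopy commutative squares. All our squares will commute strictly.

\section{Graphs and their $L_\infty$-algebra}\label{sec:graphs}

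An \emph{admissible graph} \cite{K2,LV} has external vertices $1,\dots,n$ and unlabelled internal vertices of valence at least $3$. Multiple edges, edges from a vertex to itself, and components without external vertices are excluded. The edges are ordered, and reordering them multiplies the graph by the sign of the permutation. A graph with $e$ edges and $v$ internal vertices has degree $e-2v$ and weight $w=e-v$.

These graphs span a differential graded commutative algebra (DGCA) ${}^*\Graphs(n)$. The product glues graphs along their external vertices, the differential contracts edges, and inadmissible results count as zero. Collapsing subgraphs makes ${}^*\Graphs$ a cooperad of DGCAs. All these operations preserve the weight. The dual operad is $\Graphs$.

Let ${}^*\Ger(n)=H^\bullet(\FM(n))$ be Arnold's algebra, generated by classes $\omega_{ab}$ of degree and weight $1$. For a weight-graded $L_\infty$-algebra $L$, let $B(L)$ be its completed Chevalley--Eilenberg chain complex and ${}^*B(L)$ the weightwise dual DGCA. The following facts give the last arrows in the two proofs of formality.

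\begin{prop}\label{prop:inputs}
The following weight-preserving maps are quasi-isomorphisms of cooperads of DGCAs.
\begin{enumerate}
\item[(a)] \textup{(\cite{K2,LV})} The map $q\colon{}^*\Graphs\to{}^*\Ger$ that sends the edge $ab$ to $\omega_{ab}$ and kills graphs with internal vertices.
\item[(b)] \textup{(\cite{Ko}, \cite[Section 4]{T})} The map $r\colon{}^*B(\ft)\to{}^*\Ger$ that sends $t_{ab}^*$ to $\omega_{ab}$ and kills generators of higher weight.
\end{enumerate}
\end{prop}

The quasi-isomorphism $\Ger\to B(U\ft)$ is the dual of $r$ followed by antisymmetrization $B(\ft)\to B(U\ft)$.

A \emph{leg} of a graph is a half-edge at an external vertex. If there are $l$ legs, counting half-edges gives $2w\ge v+l$. So each weight contains finitely many graphs, graphs with edges have positive weight, and the only graphs of weight $1$ are single edges between external vertices.

A graph is \emph{internally connected} if deleting its external vertices, but not the open edges at them, leaves a nonempty connected space. Every graph is uniquely a product of such graphs, so they generate ${}^*\Graphs(n)$ freely as a graded commutative algebra. A differential on such an algebra is the same as an $L_\infty$-structure on the shifted dual of the generators, and DGCA maps are the same as $L_\infty$-morphisms. We obtain an operad of $L_\infty$-algebras $\CG$ with $\Graphs=B(\CG)$. This proves assertion \eqref{it:bar}.

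Concretely, $\CG(n)$ is spanned by internally connected graphs, placed in cohomological degree $1-e+2v$. We pair two graphs by counting their isomorphisms with signs. The differential $\delta$ is then, up to a global sign, the sum over all splittings of a vertex, with the new edge placed first. The bracket $[\Gamma,\Gamma']$ is the sum of the internally connected graphs obtained by such splittings from the product $\Gamma\Gamma'$.\footnote{The substitution $\Gamma\mapsto(-1)^v\Gamma$ changes the sign of the differential of ${}^*\Graphs$. It amounts to reversing the orientation with which internal vertices are integrated in Section \ref{sec:conn}. We fix this choice so that the bracket is as stated and the Maurer--Cartan equation has its usual form. The other orientation multiplies the weight $w$ part of \eqref{eq:AT} by $(-1)^{w-1}$, which does not affect whether it lies in $\hat\ft_n$.}

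\begin{prop}\label{prop:hom}
There is an isomorphism of operads of Lie algebras $H(\CG)\to\ft$ sending the edge $ab$ to $t_{ab}$.
\end{prop}

\begin{proof}
We first lift $r$ to a weight-preserving DGCA map $\varphi\colon{}^*B(\ft_n)\to{}^*\Graphs(n)$, by induction on the weight. For a generator $y$, the element $dy$ is a polynomial in generators of lower weight, so the cocycle $\varphi(dy)$ is already defined. As $q$ is surjective, we can pick $z$ with $q(z)=r(y)$. Then $\varphi(dy)-dz$ is a cocycle in the acyclic complex $\ker q$, so it equals $dz'$ with $z'\in\ker q$. Put $\varphi(y)=z+z'$. By Proposition \ref{prop:inputs}, $\varphi$ is a quasi-isomorphism.

Its linear part $\varphi_1$ is a quasi-isomorphism too. Assume this in weights less than $w$, and filter the weight $w$ part of both algebras by word length. In word length $k\ge2$ only generators of smaller weight occur, so $\Sym^k\varphi_1$ is a quasi-isomorphism there. The five lemma gives the same for $k=1$.

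Dually, $\varphi$ is an $L_\infty$-quasi-isomorphism $\CG(n)\to\ft_n$, and it induces a Lie algebra isomorphism on cohomology. In weight $1$ it sends the edge $ab$ to $t_{ab}$. The two operad structures agree on these elements, which are Lie generators, so they agree everywhere.
\end{proof}

Let $\TCG\subset\CG$ consist of the elements of negative degree and the cocycles of degree $0$, and let $\pr\colon\TCG\to\ft$ take the cohomology class. The $k$-ary bracket has degree $2-k$, and the $k$-th component of an $L_\infty$-morphism has degree $1-k$. Hence $\TCG$ is closed under brackets and operadic compositions. For the same reason $\pr$ kills all brackets with $k\ge3$ and all nonlinear components of the compositions, so it is a strict morphism compatible with the operad structures. By Proposition \ref{prop:hom} and the filtration by word length, we get quasi-isomorphisms of operads
\begin{equation}\label{eq:tcg}
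\Graphs\longleftarrow B(\TCG)\longrightarrow B(\ft)\longrightarrow B(U\ft).
\end{equation}

\section{The flat connection and its holonomy}\label{sec:conn}

We write $\Omega$ for the contravariant functor of PA forms from semi-algebraic sets to nonnegatively graded DGCAs \cite{HLTV}. We need the following properties. Continuous semi-algebraic functions are $0$-forms. Forms can be integrated over semi-algebraic simplices, and integrals over degenerate simplices vanish. Stokes' formula holds, as does Fubini's formula for a product of forms on $\Delta^p\times\Delta^q$. Finally, $H(\Omega(\Delta^p))=\R$.

Let $\Sa(n)$ be the simplicial set of continuous semi-algebraic maps $\Delta^p\to\FM(n)$. These form a simplicial operad $\Sa$. By triangulation and simplicial approximation, its inclusion into the singular complex of $\FM$ is a weak equivalence; see \cite{DK} and \cite[Section 7]{HLTV}.

Let $\phi_{ab}$ be the argument of $z_a-z_b$. Kontsevich's form $I(\Gamma)$ is the product of the forms $d\phi_{ab}/2\pi$ over the edges of $\Gamma$, integrated over the positions of the internal vertices.

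\begin{prop}[Kontsevich]\label{prop:I}
\leavevmode
\begin{enumerate}
\item[(a)] \textup{(\cite{K2,LV})} The map $I\colon{}^*\Graphs(n)\to\Omega(\FM(n))$ is an equivariant DGCA map. It takes cocompositions to pullbacks along the compositions of $\FM$.
\item[(b)] \textup{(\cite[Section 6.6]{K1})} $I(\Gamma)=0$ if $\Gamma$ has degree $0$ and at least one edge.\footnote{Kontsevich proves that $\int d\arg f_1\wedge\dots\wedge d\arg f_{2v}=0$ for nonzero rational functions $f_i$ on a complex variety of dimension $v\ge1$. This gives (b) at interior points of $\FM(n)$, and (a) then gives it on the boundary.}
\end{enumerate}
\end{prop}

A DGCA map from ${}^*B(L)$ to forms is the same as a flat $L$-valued connection, that is, a Maurer--Cartan element. The map $I$ corresponds to
\[
\alpha=\sum_\Gamma\frac{I(\Gamma)\otimes\Gamma}{|\Aut\Gamma|}\ \in\ \Omega(\FM(n))\hotimes\CG(n),
\]
where the sum runs over isomorphism classes of internally connected graphs. Its $k$-form part $\alpha^k$ has values in degree $1-k$. By Proposition \ref{prop:I}(b) we have $\alpha^0=0$, so the $1$-form part of the Maurer--Cartan equation says $\delta\alpha^1=0$. Thus $\alpha$ has values in $\TCG$, and
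\[
A=\pr(\alpha)\in\Omega^1(\FM(n))\hotimes\ft_n
\]
satisfies $dA+\frac12[A,A]=0$. Its weight $1$ part is $\sum_{a<b}t_{ab}\,d\phi_{ab}/2\pi$. By Proposition \ref{prop:I}(a), $A$ is \emph{operadic}: it is equivariant, and its pullback along a composition $\FM(n)\times\FM(m)\to\FM(n+m-1)$ is the image of $(A,A)$ under $\ft_n\oplus\ft_m\to\ft_{n+m-1}$.

Put $O_p=\Omega^0(\Delta^p)$, and let $G_p=\exp(\ft_n\hotimes O_p)$ be the gauge group of the simplex. The subgroup of constants is $G_0=\exp\hat\ft_n$.

\begin{lem}\label{lem:gauge}
For every $\sigma\in\Sa(n)_p$ there is $g_\sigma\in G_p$ with $\sigma^*A=g_\sigma^{-1}dg_\sigma$. It is unique up to left multiplication by a constant.
\end{lem}

\begin{proof}
Suppose that $\sigma^*A-g^{-1}dg$ vanishes in weights less than $w$. Both connections are flat, so the weight $w$ part of their difference is closed, and hence equals $d\xi$ for some $\xi$ of weight $w$. Replacing $g$ by $ge^\xi$ removes this part. Starting from $g=1$, the process converges. If $g$ and $g'$ are two solutions, then $d(g'g^{-1})=0$.
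\end{proof}

For a semi-algebraic path $\gamma$, the element $\hol(\gamma)=g_\gamma(0)^{-1}g_\gamma(1)$ is the usual parallel transport. By the case $p=2$ of the lemma, $\hol$ is a functor on the fundamental groupoid of $\Sa(n)$, which is the fundamental groupoid $\pi(\FM(n))$. Since $A$ is operadic, we have a morphism of operads of groupoids
\[
\hol\colon\pi(\FM)\to\exp\hat\ft .
\]

Let $\PaB\subset\pi(\FM)$ be the full suboperad whose objects are the parenthesized permutations, viewed as corners of $\FM$ on the real axis. It is generated by the half-turn in arity $2$ and the real path $(12)3\to1(23)$. A morphism $\PaB\to\exp\hat\ft$ sending these to $e^{t_{12}/2}$ and to $\Phi$ exists exactly when $\Phi$ satisfies Drinfeld's pentagon and hexagon equations \cite{Dr,BN,T}.

As $\ft_2=\R t_{12}$, the half-turn has holonomy $e^{t_{12}/2}$. So the holonomy $\Phi$ of the real path satisfies these equations. The angles $\phi_{ab}$ are constant on that path, so $\log\Phi$ starts in weight at least $2$. It is therefore a Lie series in $t_{12}$ and $t_{23}$, because $t_{12}+t_{13}+t_{23}$ is central. Thus $\Phi$ is a Drinfeld associator. In the next section we see that $\Phi=\Phi_{AT}$.

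\section{Trees and tangential derivations}\label{sec:trees}

An element of $\tder_n$ is a tuple $u=(a_1,\dots,a_n)$ of Lie series in $x_1,\dots,x_n$, with no term $x_i$ in $a_i$. It acts as the derivation $u(x_i)=[x_i,a_i]$, and the bracket is
\begin{equation}\label{eq:tder}
[u,u']_i=[a_i,a_i']+u(a_i')-u'(a_i).
\end{equation}
Sending $t_{ab}$ to the tuple with $x_b$ in place $a$ and $x_a$ in place $b$ embeds $\hat\ft_n$ in $\tder_n$ \cite[Section 3.2]{AT1}. The image lies in the subalgebra $\kv_n$ of special derivations with zero divergence, because the generators do.

Call an internally connected graph a \emph{tree} if no cycle is formed by its internal vertices. The degree of a tree in $\CG$ is $-\sum(\text{valence}-3)$, summed over the internal vertices. So the trees of degree $0$ are the trivalent ones.

Root a trivalent tree $\Gamma$ at a leg $\ell$, and order the two outgoing edges at each internal vertex. The tree can now be read as a Lie monomial, where each other leg at $j$ stands for $x_j$. Multiply it by the sign that compares the edge order of $\Gamma$ with the order ``root edge first, then the outgoing pairs''. The result $\Gamma_\ell$ does not depend on the choices. The Alekseev--Torossian connection \cite[Section 2.6]{AT2} has components
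\begin{equation}\label{eq:AT}
\omega^{AT}_i=\sum_{(\Gamma,\ell)}I(\Gamma)\,\Gamma_\ell ,
\end{equation}
summed over isomorphism classes of trivalent trees rooted at a leg at $i$. (Trees with a double edge have zero integrand and may be omitted.)

Define the \emph{tree part} $\theta\colon\CG(n)^0\to\tder_n$ by $\theta(\Gamma)_i=\sum_{\ell\text{ at }i}\Gamma_\ell$ on trees, and by zero on all other graphs.

\begin{prop}\label{prop:AT}
The map $\theta$ induces the above embedding on $H^0(\CG(n))=\ft_n$, and $\theta(\alpha^1)=\omega^{AT}$. Hence $\omega^{AT}=A$.
\end{prop}

\begin{proof}
We first show $\theta\delta=0$. Splitting never removes an internal cycle, and splitting an external vertex of an internally connected graph creates one. So we need only split the $4$-valent vertex of a tree of degree $-1$. Root the tree at any leg, let $a,b,c$ be the outgoing edges at that vertex, and let $f$ be the new edge. The splitting $[[a,b],c]$ has outgoing pairs $(f,c),(a,b)$, an even permutation of $(f,a,b,c)$. The three splittings therefore carry the same sign, and they cancel by the Jacobi identity.

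Next, a term of $[\Gamma,\Gamma']$ is a tree exactly when $\Gamma$ and $\Gamma'$ are trees and the new vertex receives one leg from each, say from the external vertex $j$. Rooting it at the new leg gives the term $[a_j,a_j']$ of \eqref{eq:tder}. Rooting it at a remaining leg of $\Gamma'$ replaces one letter $x_j$ by $[x_j,a_j]$, and these terms add up to $u(a_i')$. The legs of $\Gamma$ give $-u'(a_i)$ in the same way; the sign appears because both trees have an odd number of edges. So $\theta$ induces a Lie algebra map on $H^0$, and it has the required values on the $t_{ab}$.

Finally, grouping the legs of each tree into orbits under its automorphisms gives
\[
\theta(\alpha^1)_i=\sum_{(\Gamma,\ell)}\frac{I(\Gamma)\,\Gamma_\ell}{|\Aut(\Gamma,\ell)|}.
\]
A rooted tree with a nontrivial automorphism has two equal branches at some vertex, and then $\Gamma_\ell=0$. So this sum is \eqref{eq:AT}.
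\end{proof}

In particular $\Phi=\Phi_{AT}$, and assertion \eqref{it:conn} is proved.

\section{The two formality morphisms}\label{sec:two}

Kontsevich's chain of quasi-isomorphisms is
\[
C(\FM)\leftarrow C(\Sa)\rightarrow\Graphs\leftarrow\Ger ,
\]
where a simplex $\sigma$ goes to the functional $\Gamma\mapsto\int_\sigma I(\Gamma)$. Tamarkin's chain is
\[
C(\FM)\rightarrow C\Ne\pi(\FM)\leftarrow C\Ne\PaB\rightarrow B(U\ft)\leftarrow\Ger .
\]
Here $\Ne$ is the nerve. The first map sends a $p$-simplex to its consecutive edges $(\gamma_1,\dots,\gamma_p)$, and the first two maps are quasi-isomorphisms because the spaces $\FM(n)$ are aspherical. The third map is induced by the morphism $\PaB\to\exp\hat\ft$ belonging to the associator. For $\Phi_{AT}$ this morphism is the restriction of $\hol$.

For a $p$-simplex $\sigma$ of $\Sa$, put
\[
\kappa(\sigma)=\int_\sigma[\,\underbrace{A|\cdots|A}_{p}\,],
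\qquad
\tau(\sigma)=[\hol\gamma_1|\cdots|\hol\gamma_p].
\]
In the first formula, the $1$-forms are multiplied in the order written and their coefficients are placed in the slots of the bar complex.

\begin{lem}\label{lem:reduce}
The maps $\kappa,\tau\colon C(\Sa)\to B(U\ft)$ are quasi-isomorphisms of operads, and they agree on homology. The chain
\[
C(\FM)\leftarrow C(\Sa)\rightarrow B(U\ft)\leftarrow\Ger
\]
is homotopic to Kontsevich's if its middle arrow is $\kappa$, and to Tamarkin's for $\Phi_{AT}$ if its middle arrow is $\tau$.
\end{lem}

\begin{proof}
Kontsevich's map $C(\Sa)\to\Graphs$ lands in the suboperad $B(\TCG)$, because $\alpha$ has values in $\TCG$. Following it by the right-hand maps of \eqref{eq:tcg} gives $\kappa$. The map $\Ger\to\Graphs$ also lands in $B(\TCG)$, because its two binary generators go to the edgeless graph and to the edge. In $B(U\ft)$ these become $[\,]$ and $[t_{12}]$, as they do under Tamarkin's map. This gives the first of the following commutative diagrams. The second comes from $\hol$.
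\[
\begin{tikzcd}[column sep=small]
& \Graphs & \\
C(\Sa)\ar[ur]\ar[r]\ar[dr,"\kappa"'] & B(\TCG)\ar[u]\ar[d] & \Ger\ar[ul]\ar[l]\ar[dl]\\
& B(U\ft) &
\end{tikzcd}
\qquad
\begin{tikzcd}[column sep=small]
C(\FM)\ar[r] & C\Ne\pi(\FM)\ar[d,"\hol"] & C\Ne\PaB\ar[l]\ar[dl]\\
C(\Sa)\ar[u]\ar[r,"\tau"'] & B(U\ft) &
\end{tikzcd}
\]
The operad $H(\FM)=\Ger$ is generated by the classes of a point and of the circle $\FM(2)$. Both $\kappa$ and $\tau$ send a point to $[\,]$. They send the loop around the circle to $[t_{12}]$ and to $[e^{t_{12}}]$ respectively. These are homologous, since $[t_{12}^k]$ is the boundary of $-[t_{12}|t_{12}^{k-1}]$ for $k\ge2$. So $\kappa$ and $\tau$ both induce the same isomorphism on homology as $\Ger\to B(U\ft)$, and all arrows in the diagrams are quasi-isomorphisms.
\end{proof}

\section{Comparison of the formality morphisms}\label{sec:compare}

\subsection{A factorization through a weight-graded operad}
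The operad $C(\Sa)$ has no weight grading. The next proposition makes up for this.

\begin{prop}\label{prop:P}
There are a complete weight-graded dg operad $P$ and operad maps
\[
\rho\colon C(\Sa)\to P,\qquad K,T\colon P\to B(U\ft)
\]
with $\kappa=K\rho$ and $\tau=T\rho$, such that $K$ and $T$ preserve the weight and $T$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Let $E_p=U(\ft_n\otimes O_p)$ be the enveloping algebra, over $\R$, of the gauge Lie algebra of $\Delta^p$. This is a simplicial weight-graded Hopf algebra. It contains $E_0=U\ft_n$ as the constants, and its completion contains $G_p$ as group-like elements. We define $P(n)$ to be the completion of
\[
C\bigl(\R\otimes_{U\ft_n}E_\bullet\bigr).
\]
Since $U$ takes direct sums to tensor products, the compositions of $\ft$ make $\R\otimes_{U\ft}E_\bullet$ an operad of simplicial vector spaces. So $P$ is a dg operad.

\smallskip
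\emph{The map $\rho$.} Let $\rho(\sigma)$ be the class of the element $g_\sigma$ of Lemma \ref{lem:gauge}. This class does not change when $g_\sigma$ is multiplied on the left by a constant. The uniqueness in that lemma therefore shows that $\rho$ is simplicial and, as $A$ is operadic, that it is an operad map.

\smallskip
\emph{The map $T$.} Evaluation at the vertices of $\Delta^p$ gives a simplicial map of $U\ft_n$-modules
\begin{equation}\label{eq:ev}
E_p\longrightarrow U\bigl(\ft_n^{\oplus(p+1)}\bigr)=(U\ft_n)^{\otimes(p+1)}.
\end{equation}
The target is the homogeneous bar resolution of $\R$. Its coinvariants are identified with the bar complex in the usual way, by $g_0\otimes\dots\otimes g_p\mapsto[g_0^{-1}g_1|\cdots|g_{p-1}^{-1}g_p]$ on group-like elements. Passing to coinvariants in \eqref{eq:ev} thus gives a weight-preserving operad map $T$ with $T\rho=\tau$.

The source of \eqref{eq:ev} is a free resolution of $\R$ as well. Indeed, each $E_p$ is free over $U\ft_n$ by the Poincar\'e--Birkhoff--Witt theorem. The homology of $C(O_\bullet)$ is a ring under the shuffle product, and its unit is the boundary of the coordinate function on $\Delta^1$. So $O_\bullet$ is acyclic. By the Eilenberg--Zilber theorem $(\ft_n\otimes O_\bullet)^{\otimes k}$ is acyclic for $k\ge1$, and so is its direct summand $\Sym^k(\ft_n\otimes O_\bullet)$. Symmetrization identifies $E_\bullet$ with $\bigoplus_{k\ge0}\Sym^k(\ft_n\otimes O_\bullet)$, whose homology is therefore $\R$. Hence \eqref{eq:ev} is a map of free resolutions over the identity of $\R$, and $T$ is a quasi-isomorphism.

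\smallskip
\emph{The map $K$.} Let $j\colon E_p\to U\ft_n\otimes O_p$ be the natural algebra map and $S$ the antipode of $E_p$. In Sweedler's notation for the coproduct, put
\[
\mu(u)=j(Su_{(1)})\,dj(u_{(2)}),\qquad
K(u)=\int_{\Delta^p}[\mu(u_{(1)})|\cdots|\mu(u_{(p)})],
\]
with $K$ the counit when $p=0$. This is a linear, weight-preserving map on $E_p$, and it is natural in the Lie algebra. For $g\in G_p$ it reads
\begin{equation}\label{eq:K}
K(g)=\int_{\Delta^p}[a|\cdots|a],\qquad a=g^{-1}dg .
\end{equation}
In particular $K(g_\sigma)=\kappa(\sigma)$.

The span of $G_p$ is dense in the completion of $E_p$. Indeed, for $\xi\in\ft_n\otimes O_p$, the element $e^{s\xi}$ is a polynomial in $s$ modulo high weights, with coefficients $\xi^k/k!$, and these powers span $E_p$. So identities between weight-preserving linear or bilinear maps can be checked on group elements, where we may use \eqref{eq:K}. There are three such checks.

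First, $K(hg)=K(g)$ for constant $h$, and $K$ vanishes on degenerate elements. So $K$ descends to $P$.

Second, let $b$ be the bar differential. Since $da=-a\wedge a$, we have
\[
b\,[\,\underbrace{a|\cdots|a}_{p}\,]
=\sum_{i=1}^{p-1}(-1)^i[a|\cdots|a\wedge a|\cdots|a]
=d\,[\,\underbrace{a|\cdots|a}_{p-1}\,],
\]
with $a\wedge a$ in the $i$-th slot. By Stokes' formula, $K$ is a chain map.

Third, take gauge transformations $g$ on $\Delta^p$ and $g'$ on $\Delta^q$, for $\ft_n$ and $\ft_m$, with connections $a$ and $a'$. Their shuffle product is the signed sum of the restrictions of $(g,g')$ to the simplices of the standard triangulation of $\Delta^p\times\Delta^q$. So $K$ sends it to
\[
\int_{\Delta^p\times\Delta^q}[a+a'|\cdots|a+a'] .
\]
Expanding and applying Fubini's formula gives the shuffle product of $K(g)$ and $K(g')$. By naturality in the Lie algebra, $K$ is an operad map.
\end{proof}

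\subsection{The two morphisms are homotopic}
Write $V_k^{(w)}$ for the part of degree $k$ and weight $w$ of a complex $V$, and abbreviate $B=B(U\ft)$. We use two properties of $B$:
\begin{equation}\label{eq:pure}
B_k^{(w)}=0\ \text{ for }k>w,
\qquad
H_k(B)^{(w)}=0\ \text{ for }k\ne w .
\end{equation}
The first holds because every slot of the normalized bar complex has weight at least $1$. The second follows from Proposition \ref{prop:inputs}(b), since degree and weight agree on $\Ger$.

Define a subcomplex $Q\subset P$ by
\[
Q_k^{(w)}=
\begin{cases}
P_k^{(w)}&\text{if }k>w,\\
\text{the cycles in }P_k^{(w)}&\text{if }k=w,\\
0&\text{if }k<w.
\end{cases}
\]
It is a suboperad, because compositions add degrees and weights and take cycles to cycles.

\begin{lem}\label{lem:equal}
The inclusion $Q\to P$ is a quasi-isomorphism, and $K=T$ on $Q$.
\end{lem}

\begin{proof}
Since $T$ is a weight-preserving quasi-isomorphism, the homology of $P$ lies in $k=w$ by \eqref{eq:pure}. This proves the first claim.

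As $\tau=T\rho$ and $T$ are quasi-isomorphisms, so is $\rho$. By Lemma \ref{lem:reduce}, $K$ and $T$ then agree on homology. Let $z\in Q_k^{(w)}$. If $k>w$, then $Kz$ and $Tz$ lie in $B_k^{(w)}=0$. If $k=w$, then $z$ is a cycle, so $Kz-Tz$ is the boundary of an element of $B_{w+1}^{(w)}=0$.
\end{proof}

We now have a strictly commutative diagram of quasi-isomorphisms of operads
\[
\begin{tikzcd}
C(\Sa)\ar[r,"\kappa"]\ar[d,equal] & B\ar[r,equal] & B\ar[r,equal] & B\ar[d,equal]\\
C(\Sa)\ar[r,"\rho"]\ar[d,equal] & P\ar[u,"K"]\ar[d,"T"'] & Q\ar[l]\ar[r]\ar[u]\ar[d] & B\ar[d,equal]\\
C(\Sa)\ar[r,"\tau"] & B\ar[r,equal] & B\ar[r,equal] & B
\end{tikzcd}
\]
in which every arrow from $Q$ to $B$ is the common restriction of $K$ and $T$. Together with Lemma \ref{lem:reduce}, it joins Kontsevich's chain to Tamarkin's chain for $\Phi_{AT}$ by commutative squares. This proves assertion \eqref{it:hmt} and completes the proof of Theorem \ref{thm:main}. \qed

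\end{document}
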